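\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Arbitrarily weak coupling changes the scaling of localized resonances in periodically forced heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oscillatory medium with a frequency gradient responds to periodic forcing in a localized and asymmetric way. Numerical work on the forced complex Ginzburg--Landau equation has traced the asymmetry to a front near the Maxwell point, while formulas for the profile have been limited to uncoupled oscillators. Here we prove explicit bounds on the amplitude, location, width and asymmetry of every localized steady state, for any coupling $D>0$ and for parametric, additive or combined forcing. Without coupling, the maximum amplitude does not depend on the nonlinear frequency correction $\beta$, and the width grows like $\beta$. With coupling, however weak, they scale as $\beta^{-1/3}$ and $\beta^{1/3}$ under additive forcing, and the width stays bounded under parametric forcing. We also locate any Maxwell point to within an absolute factor, which is four for additive forcing. Near the onset of parametric resonance we prove that the Maxwell point and the pinned profile exist, and obtain both in closed form to leading order.
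\end{abstract}
\end{frontmatter}

\noindent Highlights
\begin{itemize}
\item All localized steady states are bounded, with constants independent of the coupling
\item Coupling changes the exponents of the maximum amplitude and of the width
\item Under additive forcing, amplitude times width is set by the forcing up to constants
\item The Maxwell point is bounded for all parameters and computed near onset
\end{itemize}

\section{Introduction}

Periodic forcing can confine oscillations to a small part of an extended medium. In homogeneous systems this happens through oscillons and pairs of fronts~\cite{umb,byk,maknob}. In heterogeneous systems it happens because only part of the medium is close to resonance. The best known example is the cochlea, whose natural frequency varies monotonically along its length~\cite{robles} and whose compressive response resembles that of oscillators near a Hopf bifurcation~\cite{eguiluz}.

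Edri and coworkers examined such media with the forced complex Ginzburg--Landau (FCGL) equation~\cite{edri18,edri19,edri}. The closest work to ours is~\cite{edri}. It gives the amplitude, location, width and asymmetry of the profile for uncoupled oscillators. It then shows numerically that a weakly coupled medium leaves the high-amplitude branch near the Maxwell point $\nu_M$, the detuning at which a front of the homogeneous system is at rest. The value of $\nu_M$ was found by numerical continuation, which leaves open how the coupled profile scales with the parameters.

Related analyses do not settle this question. In gradient systems the Maxwell point follows from a potential (see, e.g.,~\cite{ragani}), which is not available here. Recent work on ramps in the complex Ginzburg--Landau equation concerns wavenumber selection~\cite{goh}. A priori bounds are known for the homogeneous Lugiato--Lefever equation~\cite{mandel,gartner}, where the coupling is dispersive, and the amplitude bound in~\cite{gartner} diverges as that coupling vanishes.

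In this paper we treat the coupled problem directly. After defining localized profiles (Section~\ref{sec:model}), we prove two inequalities that express one mechanism: a change in amplitude changes the local frequency, the phase then winds in space, and the winding causes a loss that the forcing must cover (Section~\ref{sec:winding}). The inequalities bound all four properties of the profile and give scaling laws different from the uncoupled ones (Section~\ref{sec:profile}). They also bound the Maxwell point, which we compute near the parametric onset (Section~\ref{sec:maxwell}). The main results are~\eqref{eq:main1}, \eqref{eq:main2}, \eqref{eq:gain}, \eqref{eq:maxwell} and~\eqref{eq:closed}.

\section{Amplitude equation and localized profiles}\label{sec:model}

As in~\cite{edri}, 1:1 resonant oscillations are steady states $A=\rho e^{i\phi}$ of
\begin{equation}\label{eq:fcgl}
A_t=(\mu+i\nu(x))A-(1+i\beta)|A|^2A+F+DA_{xx},\qquad F=\Gamma_a+\Gamma_p\bar A,
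\end{equation}
where $\nu(x)=2\eta x+\nu_0$, $\mu<0$, $\eta,D>0$, and $\Gamma_a,\Gamma_p\ge0$ are the additive and parametric forcing amplitudes. We take $\beta\ge0$, since conjugation and reflection reverse its sign.

A \emph{localized profile} is a nonzero bounded steady state on an interval, finite or infinite, such that $\rho<\rho_m/10$ near both ends, where $\rho_m=\sup\rho$. No boundary condition, stability or monotonicity is assumed. Let $x_m$ be a point where $\rho=\rho_m$, and let $x_L<x_R$ be the outermost points where $\rho=\rho_m/2$. The width and the asymmetry index are~\cite{edri}
\[
W_x=x_R-x_L,\qquad W_\nu=2\eta W_x,\qquad
\Lambda=\int_{x_m}^{x_R}\rho^2dx\Big/\int_{x_L}^{x_m}\rho^2dx .
\]
Where $\rho>0$, we write $Fe^{-i\phi}=f_1+if_2$ and obtain
\begin{equation}\label{eq:polar}
D\rho_{xx}=D\rho\phi_x^2+(\rho^2-\mu)\rho-f_1,\qquad
D(\rho^2\phi_x)_x=-(\nu-\beta\rho^2)\rho^2-\rho f_2 .
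\end{equation}
At $x_m$ the first equation gives
\begin{equation}\label{eq:maxpr}
(\rho_m^2-\mu)\rho_m\le\Gamma_a+\Gamma_p\rho_m .
\end{equation}

For $D=0$ and pure forcing, \eqref{eq:maxpr} is an equality, so $\rho_m$ is independent of $\beta$, and the peak lies at $\nu_m=\beta\rho_m^2$~\cite{edri}. For $\rho\ge\rho_m/2$, Eq.~\eqref{eq:polar} then gives $(\nu-\beta\rho^2)^2\le C(\rho_m^2-\rho^2)$ with $C$ independent of $\beta$, and hence $\nu-\nu_m\le C/(4\beta)$. The uncoupled profile therefore has $W_\nu\sim\frac34\beta\rho_m^2$ and $\Lambda=O(\beta^{-2})$ as $\beta\to\infty$.

For $D>0$, every nonzero bounded steady state on the whole line is localized. To see this, multiply~\eqref{eq:fcgl} by $\chi^2\bar A$ and integrate, where $\chi$ is a trapezoid of unit height with ramps of unit length. The real part shows that $\int|A_x|^2$ is uniformly bounded over unit intervals. For $\chi$ supported where $|\nu|>\beta\rho_m^2$, the imaginary part then gives
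\[
\int\chi^2(|\nu|-\beta\rho_m^2-\Gamma_p)\rho^2dx\le C+\Gamma_a\int\chi^2\rho\,dx,
\]
with $C$ independent of $\chi$. Thus $\int\rho^2$ over unit intervals tends to zero at infinity, and the derivative bound implies $\rho\to0$. If $\Gamma_a=0$, long trapezoids show that $A\in L^2$.

For pure additive forcing such a state always exists. Impose $A=0$ at the ends of a finite interval and multiply the cubic and forcing terms by a parameter in $[0,1]$. All solutions obey $\rho\le\Gamma_a/|\mu|$, as in~\eqref{eq:maxpr}. The Leray--Schauder theorem gives a solution of~\eqref{eq:fcgl}, and a subsequence converges locally as the interval grows to the whole line.

\section{Constraints imposed by phase winding}\label{sec:winding}

\subsection{Rescaling by the maximum amplitude}

Let $\mu_*=\min(|\mu|,\Gamma_p)$ and $P=\Gamma_a+(\Gamma_p-\mu_*)\rho_m$, which is positive by~\eqref{eq:maxpr}. We introduce a frequency and a length,
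\begin{equation}\label{eq:scales}
\Omega=\sqrt{(\Gamma_a/\rho_m+\Gamma_p)^2-\mu_*^2},\qquad \xi=\sqrt{D\rho_m/P}.
\end{equation}
For pure parametric forcing, $\Omega=\nu_p^-\equiv\sqrt{\Gamma_p^2-\mu^2}$ is the lower edge of the bistability range. For pure additive forcing, $\Omega=\Gamma_a/\rho_m$ is the inverse gain. Set
\[
y=\frac{x-x_m}{\xi},\quad r=\frac{\rho}{\rho_m},\quad J=-r^2\phi',\quad
n=\frac{\nu}{\Omega},\quad b=\frac{\beta\rho_m^2}{\Omega},\quad Q=\frac{\Omega\rho_m}{P},
\]
where primes denote $d/dy$. The number $\kappa=(\Gamma_a+\Gamma_p\rho_m)/P\ge1$ satisfies $Q^2=2\kappa-1$.

Define $q=(\Gamma_a+\Gamma_p\rho-f_1)/P\ge0$ and $g=f_2/P$. Since $\Gamma_a+(\Gamma_p+\mu)\rho\le P$, Eq.~\eqref{eq:polar} gives
\begin{equation}\label{eq:basic}
r''+1\ge\frac{J^2}{r^3}+q,\qquad J'=Q(n-br^2)r^2+rg .
\end{equation}
From $|F|\le\Gamma_a+\Gamma_p\rho$ we have $g^2\le q(2\kappa-q)$, that is, $(q-\kappa)^2+g^2\le\kappa^2$. Put $c=(Q-Q^{-1})/2\ge0$. On this disk $|g|-cq\le\kappa(\sqrt{1+c^2}-c)=Q-c$. Therefore
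\begin{equation}\label{eq:g}
g^2\le2\kappa q,\qquad |g|\le Q+cr'' .
\end{equation}

The inequality $r''\ge-1$ has two immediate consequences:
\begin{equation}\label{eq:slope}
r\ge1-y^2/2,\qquad r'^2\le2(1-r).
\end{equation}
The second holds wherever $r$ decreases in the direction away from the peak, and is an elementary analog of Modica's gradient bound~\cite{modica}. For $y>0$ it follows by integrating $(r'^2/2+r)'=r'(r''+1)\le0$ from the preceding critical point of $r$. The case $y<0$ is symmetric.

\subsection{Detuning at the peak}

We first show that a high peak requires a large detuning $n_m=\nu(x_m)/\Omega$. Consider $0\le t\le\tau$, where $t=-y$ and $\tau=1/\sqrt2$. This range lies inside the domain by~\eqref{eq:slope}, and $n\le n_m$ on it. Equations~\eqref{eq:basic} and~\eqref{eq:g} give
\[
\int_0^\tau(\tau-t)\Big(J^2+\frac{g^2}{2\kappa}\Big)dt
\le\int_0^\tau(\tau-t)(r_{tt}+1)\,dt=r|_{t=\tau}-1+\frac{\tau^2}{2}\le\frac14 .
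\]
Let $\langle\cdot\rangle$ be the average with the probability density $p=48t(\tau-t)^2$. We multiply the equation for $J$ by $p$, integrate by parts, and use the Cauchy--Schwarz inequality:
\[
Q\big(b\langle r^4\rangle-n_m\langle r^2\rangle\big)
\le\int_0^\tau(prg-p_tJ)\,dt
\le\frac12\Big(\int_0^\tau\frac{p_t^2+2\kappa p^2}{\tau-t}\,dt\Big)^{1/2}
=6\sqrt{1+\frac{\kappa}{15}}<6.2\,Q .
\]
The last step uses $1\le\kappa\le Q^2$. Moreover, $\langle r^4\rangle\ge\langle r^2\rangle^2$ and $\langle r^2\rangle\ge1-\langle t^2\rangle=0.9$. Dividing by $Q\langle r^2\rangle$, we obtain
\begin{equation}\label{eq:peak}
n_m\ge0.9\,b-6.9 .
\end{equation}

\subsection{Detuning along a flank}

Next we show that the amplitude cannot fall while the local frequency mismatch is large. Let $0<r_1<r_2<1$. A \emph{descent} from $r_2$ to $r_1$ is an interval on one side of the peak along which $r$, followed away from the peak, passes from $r_2$ to $r_1$ without leaving $[r_1,r_2]$. Write $\ell=r_2-r_1$ and $w(r)=(r-r_1)(r_2-r)$. We claim that, for a constant $\gamma>0$,
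\begin{equation}\label{eq:descent}
r|n-br^2|-1\ge\gamma w(r)\ \text{ on a descent}\quad\Longrightarrow\quad
\gamma\le\frac{6\sqrt6\,B}{\ell^4},\qquad B=r_2-\frac{r_1^2+r_2^2}{2}.
\end{equation}
The proof does not use monotonicity of $n$. By reflection we may take the descent to be $[y_2,y_1]$, with $0<y_2<y_1$ and $r(y_j)=r_j$.

Since $r$ may oscillate, we use Riesz's rising sun construction~\cite{riesz}. Let $\bar r(y)=\max_{[y,y_1]}r$, $v=-\bar r'\ge0$ and $\mathcal C=\{r=\bar r\}$. The function $\bar r$ is Lipschitz, $v=-r'$ almost everywhere on $\mathcal C$, and $v=0$ off $\mathcal C$. Hence $\int G(r)v\,dy=\int_{r_1}^{r_2}G\,dr$ for continuous $G$. Both endpoints belong to $\mathcal C$. Each open interval in the complement of $\mathcal C$ ends at an interior local maximum of $r$; it cannot end at $y_1$, because $r\ge r_1$. The quantity $rr'^2/2$ vanishes at such an end, so its increment over each of these intervals is nonpositive. By~\eqref{eq:slope},
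\[
\int\Big(\frac{v^3}{2}+rvr''\Big)dy=-\int_{\mathcal C}\Big(\frac{rr'^2}{2}\Big)'dy
\le\frac{r_2r'(y_2)^2}{2}\le r_2(1-r_2).
\]
Adding $\int rv\,dy=(r_2^2-r_1^2)/2$ and using~\eqref{eq:basic}, we find
\begin{equation}\label{eq:budget}
Y+Z\le B,\qquad Y=\frac12\int v^3dy,\qquad Z=\int\frac{J^2}{r^2}\,v\,dy .
\end{equation}

The hypothesis in~\eqref{eq:descent} keeps the sign of $n-br^2$ fixed. With that sign, define $K=\pm J+crr'$. Equations~\eqref{eq:basic} and~\eqref{eq:g} give
\[
K'\ge Q\gamma\,rw+cr'^2\ge0 .
\]
Multiply by $\psi(\bar r)$, where $\psi=w/r$ vanishes at $r_1$ and $r_2$. Integrate the left side by parts, and keep only the contribution of $\mathcal C$ on the right. Since $\psi+r\psi_r=w_r$,
\begin{equation}\label{eq:dual}
Q\gamma\int_{\mathcal C}w^2dy\le\pm\int\psi_rJv\,dy-c\int w_rv^2dy
\le\sqrt{\ell^3/3}\,\big(\sqrt Z+c\sqrt Y\big).
\end{equation}
Here we used the Cauchy--Schwarz inequality with $\int_{r_1}^{r_2}r^2\psi_r^2dr=\ell^3/3$ and $\int_{w_r<0}w_r^2dr=\ell^3/6$. Two more applications give
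\[
\frac{\ell^6}{36}=\Big(\int wv\,dy\Big)^2\le\int v^2dy\int_{\mathcal C}w^2dy
\le\sqrt{2\ell Y}\int_{\mathcal C}w^2dy .
\]
Combining this with~\eqref{eq:dual}, $\sqrt{YZ}\le(Y/Q+QZ)/2$ and~\eqref{eq:budget} yields
\[
\frac{Q\gamma\ell^6}{36}\le\sqrt{\tfrac23}\,\ell^2\big(\sqrt{YZ}+cY\big)
\le\sqrt{\tfrac23}\,\ell^2\,\frac{QB}{2},
\]
which proves~\eqref{eq:descent}.

\section{Profile properties at arbitrary coupling strength}\label{sec:profile}

\subsection{Maximum amplitude and its location}

Every localized profile has a descent from $r_2=0.77$ to $r_1=0.1$ to the right of its peak. For these values~\eqref{eq:descent} allows only $\gamma<34.2$. Consider $G(r)=17.4r-27r^3-1$. The difference $G-27(r+0.87)w$ is affine in $r$. It equals $0.713$ at $r_1$ and is positive at $r_2$, so it is at least $0.77-r$. Consequently
\[
G\ge\Big[26.19+27(r-0.1)+\frac1{r-0.1}\Big]w\ge36\,w .
\]
It is therefore impossible that $n-br^2\ge17.4-27r^2$ throughout this descent.

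On the descent $n\ge n_m$. If $b\ge27$, then~\eqref{eq:peak} gives $n-br^2\ge b(0.9-r^2)-6.9\ge17.4-27r^2$. Hence $b<27$. The same forbidden inequality would now follow from $n_m\ge17.4$. We conclude that every localized profile, for every $D>0$, satisfies
\begin{equation}\label{eq:main1}
\boxed{\ \beta\rho_m^2<27\,\Omega,\qquad 0.9\,\beta\rho_m^2-6.9\,\Omega\le\nu(x_m)<17.4\,\Omega\ }
\end{equation}

\subsection{Width and asymmetry}

Descents from $0.5$ to $0.1$ start at both $x_L$ and $x_R$, and for them~\eqref{eq:descent} allows only $\gamma<213$. The quadratic $38r-1-213w=213r^2-89.8r+9.65$ has negative discriminant. Thus $|n-br^2|\ge38$ cannot hold throughout either descent. Since $0\le br^2<7$ there, and $\rho\ge\rho_m/2$ for $|y|\le1$ by~\eqref{eq:slope}, we obtain
\begin{equation}\label{eq:main2}
\boxed{\ -38\,\Omega<\nu(x_L),\qquad \nu(x_R)<45\,\Omega,\qquad 4\eta\xi\le W_\nu<83\,\Omega\ }
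\end{equation}
Each integral in $\Lambda$ is at least $\rho_m^2\xi\int_0^1(1-y^2/2)^2dy=\frac{43}{60}\rho_m^2\xi$. By~\eqref{eq:main1} and~\eqref{eq:main2}, each is at most $55.4\,\rho_m^2\Omega/(2\eta)$. Hence
\begin{equation}\label{eq:lambda}
\frac{\eta\xi}{39\,\Omega}\le\Lambda\le\frac{39\,\Omega}{\eta\xi}.
\end{equation}

The proofs used the forcing only through $|F|\le\Gamma_a+\Gamma_p|A|$. The bounds therefore also cover traveling-wave forcing, and they allow any continuous damping $\mu(x)\le\mu$. Those that do not involve $\eta$ hold for any continuous nondecreasing $\nu(x)$, with $W_\nu=\nu(x_R)-\nu(x_L)$. We now return to~\eqref{eq:fcgl} on the whole line and show that the exponents for the amplitude and the width are exact.

\subsection{Pure parametric forcing}

Here $\Omega=\nu_p^-$ and $\xi=\sqrt{D/(\Gamma_p+\mu)}$. By~\eqref{eq:main2} and~\eqref{eq:lambda}, $W_x$ and $\Lambda$ lie between positive constants independent of $\beta$.

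For a lower bound on the amplitude, recall that the complex Airy operator $D\partial_x^2+\mu+i\nu(x)$, on its maximal domain in $L^2(\mathbb R)$, has a compact inverse~\cite{helffer}. By the Fredholm alternative, the real-linear operator $\mathcal LA=DA_{xx}+(\mu+i\nu)A+\Gamma_p\bar A$ is invertible except at a discrete set of values of $\Gamma_p$. A nonzero steady state lies in $L^2$ and solves $A=\mathcal L^{-1}[(1+i\beta)|A|^2A]$. Away from those values, taking norms and using~\eqref{eq:main1} gives
\begin{equation}\label{eq:para}
\frac{1}{\|\mathcal L^{-1}\|\sqrt{1+\beta^2}}\le\rho_m^2<\frac{27\,\nu_p^-}{\beta},
\end{equation}
where $\mathcal L$ does not depend on $\beta$.

\subsection{Pure additive forcing}

Here $\Omega=\Gamma_a/\rho_m$ and $\xi=\sqrt{D/\Omega}$. Define
\[
\Omega_\beta=(\beta\Gamma_a^2)^{1/3},\qquad \Omega_D=(12D\eta^2)^{1/3},\qquad L=\Omega_D/\eta,\qquad\theta=\Omega_D/\Omega .
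\]
Suppose that $\rho\le\rho_*$ on the window $|x-x_*|\le L$. Average the steady equation with the density $(1-|x-x_*|/L)/L$. The diffusion term contributes at most $4D\rho_*/L^2$, and the variation of $\nu$ at most $2\eta L\rho_*/3$. These add up to $\rho_*\Omega_D$, so
\begin{equation}\label{eq:window}
\Gamma_a\le\max_{0\le\rho\le\rho_*}\rho\,\big|\rho^2-\mu-i(\nu(x_*)-\beta\rho^2)\big|+\rho_*\Omega_D .
\end{equation}
Take $\rho_*=\rho_m$ and $\nu(x_*)=\frac34\beta\rho_m^2$, so that $\rho|\nu(x_*)-\beta\rho^2|\le\beta\rho_m^3/4$. This gives $\Omega\le|\mu|+\Omega_D+(1+\beta/4)\Gamma_a^2/\Omega^2$. In the other direction, \eqref{eq:main2} reads $2\theta^{3/2}/\sqrt3\le W_\nu/\Omega<83$, which implies $\theta<18$. Together with~\eqref{eq:maxpr} and~\eqref{eq:main1}, these determine the gain up to an absolute factor for all parameter values:
\begin{equation}\label{eq:gain}
\max\Big\{|\mu|,\ \Gamma_a^{2/3},\ \frac{\Omega_\beta}{3},\ \frac{\Omega_D}{18}\Big\}
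\le\frac{\Gamma_a}{\rho_m}\le|\mu|+\Omega_D+\Big[\Big(1+\frac\beta4\Big)\Gamma_a^2\Big]^{1/3}.
\end{equation}
In particular, as $\beta\to\infty$, uniformly for $D$ in any range $0<D\le D_0$,
\begin{equation}\label{eq:cuberoot}
\big(4^{1/3}-o(1)\big)\,(\Gamma_a/\beta)^{1/3}\le\rho_m<3\,(\Gamma_a/\beta)^{1/3}.
\end{equation}
The two constants differ by less than a factor of two.

To bound the width from below, take $\rho_*=\rho_m/2$ and $\nu(x_*)=(0.192\,b+z)\Omega$. Using $\rho^2-\mu\le\Omega$ and $b<27$, Eq.~\eqref{eq:window} becomes
\[
1\le\max_{0\le s\le1/4}\sqrt{s\,[1+729(0.192-s)^2]}+\frac{|z|+\theta}{2}.
\]
The cubic under the root has a local maximum below $0.831$ and an end value below $0.864$, so the first term is less than $0.93$. Every window with $|z|+\theta<0.14$ must therefore contain a point where $\rho>\rho_m/2$. A window has half-width $2\theta\Omega$ along the detuning axis, so $W_\nu\ge(0.28-6\theta)\Omega$. This is at least $\Omega/100$ for $\theta\le0.045$. For larger $\theta$ the same bound follows from $W_\nu/\Omega\ge2\theta^{3/2}/\sqrt3$. Thus, for all parameter values,
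\begin{equation}\label{eq:product}
\Gamma_a/100\le\rho_mW_\nu<83\,\Gamma_a .
\end{equation}
For $D=0$ this product grows linearly in $\beta$. The same windows give $\nu(x_R)\ge(0.9-o(1))\Omega$ as $\beta\to\infty$, because $b\ge4-o(1)$ and $\theta\to0$. Table~\ref{tab} collects the resulting laws.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
 & $D=0$~\cite{edri} & $D>0$, parametric & $D>0$, additive\\
\hline
Maximum amplitude $\rho_m$ & $\beta^0$ & $\beta^{-1/2}$ & $\beta^{-1/3}$\\
Width $W_x$ & $\beta$ & $\beta^0$ & $\beta^{1/3}$\\
Right edge $\nu(x_R)$ & $\beta$ & $O(1)$ & $\beta^{1/3}$\\
Peak location $\nu(x_m)$ & $\beta$ & $O(1)$ & $O(\beta^{1/3})$\\
Inverse asymmetry index $1/\Lambda$ & at least $\beta^{2}$ & $\beta^0$ & $O(\beta^{1/2})$\\
\hline
\end{tabular}
\caption{Orders of magnitude as $\beta\to\infty$ with the other parameters fixed. A bare power denotes matching upper and lower bounds. The parametric lower bound on $\rho_m$ excludes a discrete set of $\Gamma_p$.}
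\label{tab}
\end{table}

The last row proves, for large $\beta$, the numerical observation of~\cite{edri} that coupling raises $\Lambda$ above its uncoupled value. It also shows that the ratio of the two values diverges.

\section{Location of the Maxwell point}\label{sec:maxwell}

\subsection{Bounds for arbitrary parameters}

Let $\beta>0$, and let $\nu$ be a constant in the bistability range. We call it a Maxwell point if a steady state tends to the high-amplitude uniform state as $x\to-\infty$ and to the low-amplitude one as $x\to\infty$. Section~\ref{sec:winding} applies to such a front when $\sup\rho$ is attained. Otherwise $\sup\rho$ is the amplitude of the high uniform state, and~\eqref{eq:peak} follows by applying its proof to that state. The slope bound in~\eqref{eq:slope} also remains valid, since in the absence of a preceding critical point $r'\to0$ along a sequence $y\to-\infty$. Thus~\eqref{eq:main1} holds whenever the low state lies below $\rho_m/10$. For parametric forcing the low state is zero, and $\nu_M<17.4\,\nu_p^-$ follows.

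For additive forcing, the squared amplitudes of the uniform states are the three positive roots of
\begin{equation}\label{eq:cubic}
u\big[(u-\mu)^2+(\nu-\beta u)^2\big]=\Gamma_a^2 .
\end{equation}
Their sum is less than $2\beta\nu/(1+\beta^2)$ and their product is $\Gamma_a^2/(1+\beta^2)$. The inequality of arithmetic and geometric means gives $\nu>\frac32\Omega_\beta$.

Suppose now that $\nu_M\ge6\Omega_\beta$, and put $a=\rho(\beta/\Gamma_a)^{1/3}$ and $\tilde w=(a-0.2)(2.3-a)$. For $0.2\le a\le2.3$,
\[
\frac{\rho|\nu-\beta\rho^2|}{\Gamma_a}-1\ge6a-a^3-1>(a+2.5)\tilde w+0.09(2.3-a)\ge3.3\,\tilde w .
\]
The middle inequality is affine and holds at both endpoints. Hence no uniform state lies in this range. The left side of~\eqref{eq:cubic} is increasing for $a\le0.2$, so only the low state has $a<0.2$, and the high state has $a>2.3$. Equation~\eqref{eq:main1} therefore applies and gives $a_m=\sup a<3$. Now apply~\eqref{eq:descent} with $r_1=0.2/a_m$, $r_2=2.3/a_m$ and $\gamma=3.3a_m^2$. It gives
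\[
3.3\le6\sqrt6\,(2.3a_m-2.665)/2.1^4<3.21,
\]
a contradiction. Every Maxwell point therefore satisfies
\begin{equation}\label{eq:maxwell}
\begin{cases}
\sqrt{\Gamma_p^2-\mu^2}<\nu_M<17.4\sqrt{\Gamma_p^2-\mu^2}, & \text{for }\Gamma_a=0,\\[4pt]
\frac32(\beta\Gamma_a^2)^{1/3}<\nu_M<6\,(\beta\Gamma_a^2)^{1/3}, & \text{for }\Gamma_p=0 .
\end{cases}
\end{equation}
The bistability range grows linearly in $\beta$, so the fraction of it below $\nu_M$ tends to zero. For comparison, the simulations in~\cite{edri} at $\beta=5$ and $\Gamma_a=0.1$ place $\nu_M$ between $0.7$ and $0.9$, that is, between $1.9\,\Omega_\beta$ and $2.5\,\Omega_\beta$.

\subsection{Closed forms near the parametric onset}

Near the onset of parametric resonance the constants can be computed. Formal reductions to a scalar equation are known in this regime~\cite{byk,alnahdi}, and the front of the cubic--quintic equation is classical. We need a rigorous version that is uniform as $\beta\to\infty$. We use Fenichel's theorem~\cite{fenichel}: a compact normally hyperbolic manifold of equilibria and its local stable and unstable manifolds persist under small smooth perturbations as locally invariant manifolds, with $C^k$ dependence on the parameters for any finite $k$. The transversality argument follows Szmolyan~\cite{szmolyan}.

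Let $\Gamma_a=0$ and define
\[
\varepsilon=\frac{\Gamma_p+\mu}{\Gamma_p-\mu},\qquad \lambda=\frac1{\beta\sqrt\varepsilon},\qquad
N=\frac{\nu}{\nu_p^-},\qquad A=\sqrt{\frac{\nu_p^-}{\beta}}\,(U+i\sqrt\varepsilon\,V).
\]
With $s=U^2+\varepsilon V^2$, $\zeta=2\eta\xi/\nu_p^-$ and lengths in units of $\xi$, steady states solve exactly
\[
U''+(1-\lambda s)U=(N-s)V,\qquad
\varepsilon V''=(1+\varepsilon\lambda s)V-(N-s)U,\qquad N'=\zeta .
\]
This system is smooth at $\lambda=0$. We let $0\le\lambda\le\lambda_0$ for a fixed $\lambda_0<2$.

As $\varepsilon\to0$, the variables $(V,\sqrt\varepsilon V')$ are fast, with normal eigenvalues $\pm1$. Over any compact set of the slow variables there is thus a slow manifold. On it $V''$ is a bounded smooth function of the slow variables, so $V=(N-U^2)U+O(\varepsilon)$ and
\begin{equation}\label{eq:quintic}
U''+\big[1-\lambda U^2-(N-U^2)^2\big]U=O(\varepsilon),
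\end{equation}
with a remainder that is $O(\varepsilon)$ in $C^1$.

At $\varepsilon=\zeta=0$, let $U_+$ be the largest zero of the bracket. The saddles $U_+$ and $0$ are connected when
\[
\Delta(N)=\int_0^{U_+}\big[1-\lambda U^2-(N-U^2)^2\big]U\,dU=0 .
\]
This means $U_+^2=\frac34(2N-\lambda)$ and $N^2-1=U_+^4/3$, with solution $N_M=\sqrt{4+3\lambda^2}-\frac32\lambda\in(1,2]$. The connection obeys $U'=-U(U_+^2-U^2)/\sqrt3$. Since $\Delta'(N_M)=-U_+^2(N_M-U_+^2/2)<0$, the separatrices cross transversally as $N$ varies. By the implicit function theorem, a stationary front exists for all small $\varepsilon$ at
\begin{equation}\label{eq:closed}
\nu_M=\sqrt{\Gamma_p^2-\mu^2}\,\Big[\sqrt{4+3\lambda^2}-\tfrac32\lambda+O(\varepsilon)\Big],
\end{equation}
uniformly for all $\beta\ge1/(\lambda_0\sqrt\varepsilon)$.

The same transversality pins the front in the heterogeneous medium. The state $U_+(N)$ is a saddle for $-1<N\le N_M$ and tends to zero as $N\to-1$. The zero state is a saddle for $N>1$. Fix $N_1>-1$ with $U_+(N_1)<U_+(N_M)/20$, and then fix a small $\varepsilon$. In $(U,U',N)$ space, the unstable manifold of the upper curve of saddles meets the stable manifold of the zero curve transversally. The intersection persists for small $\zeta>0$. For small $D$ it is a localized profile on $N_1<N<3$. As $D\to0$, this profile converges to the high-amplitude branch for $\nu<\nu_M$ and to zero for $\nu>\nu_M$. This establishes, in the present regime, the profile that~\cite{edri} inferred numerically.

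At $\varepsilon=0$ the branch rises along $N=s-\sqrt{1-\lambda s}$ to its maximum at $N=1/\lambda$. The front precedes that maximum when $\lambda N_M<1$, that is, when $\lambda^2<2/3$. To leading order, coupling thus begins to lower the peak at $\beta=\sqrt{3/(2\varepsilon)}$. Beyond this value, letting $D\to0$ and then $\varepsilon\to0$ at fixed $\lambda$ gives
\begin{equation}\label{eq:limits}
\frac{\beta\rho_m^2}{\nu_p^-}\to s_M=\tfrac32\sqrt{4+3\lambda^2}-3\lambda,\qquad
\frac{\nu(x_m)}{\nu_p^-}\to N_M,\qquad
\frac{W_\nu}{\nu_p^-}\to N_M-\frac{s_M}{4}+\sqrt{1-\frac{\lambda s_M}{4}},
\end{equation}
and $\Lambda\to0$. As $\lambda\to0$ the three limits become $3$, $2$ and $9/4$. The general constants $27$, $17.4$ and $83$ cannot be reduced below these values.

\section{Conclusion}

We have shown that the uncoupled resonance curve fails to describe a coupled medium by factors that grow without bound in $\beta$, however small the coupling. The reason is that a weaker coupling makes the front narrower but does not reduce the loss $D\phi_x^2$ inside it. This loss bounds every localized steady state and every stationary front, and it leads to the scaling laws of Table~\ref{tab} and to~\eqref{eq:maxwell}.

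Several questions remain open. The general constants are not optimal. For $\mu=-0.05$ and $\Gamma_a=0.1$, the upper bound in~\eqref{eq:cuberoot} falls below the uncoupled amplitude only for $\beta$ above about $34$, beyond the profiles simulated in~\cite{edri}. We have proved the existence of a Maxwell point and of a pinned profile only near the parametric onset, the latter on a finite interval without prescribed boundary conditions. We have not addressed stability, time-dependent states or dispersive coupling.

The FCGL equation is not a model of the cochlea, but the results suggest what to examine in such models. The cube-root compression of a single oscillator~\cite{eguiluz} survives coupling, while for large $\beta$ its prefactor is set by the nonlinear frequency shift. Moreover, by~\eqref{eq:product}, that shift can broaden the response substantially only at the expense of its height.

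\end{document}
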